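\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tn}{{\mathbb{T}^n}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\parahead}[1]{\bigskip\noindent\textbf{#1.}}

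\begin{document}

\title{A short proof of well-posedness for the periodic total variation flow of non-divergence type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giga, Giga and Po\v{z}\'ar proved that the very singular equation $u_t+F(\nabla u,\divo(\nabla u/|\nabla u|))=0$ on a torus of any dimension has a unique viscosity solution for all continuous initial data. We give a short proof of this theorem, with the same hypotheses and the same notion of solution. For the comparison principle we test the subsolution and the supersolution with a single facet, so that no monotonicity of the nonlocal curvature is needed. Existence rests on one integral inequality for a smooth elliptic equation. Functions of bounded variation, maximal monotone operators and Mosco convergence are not used.
\end{abstract}

\section{Introduction}

The subject of this paper is the initial value problem
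\begin{align}
\label{tvf}
&u_t+F\Big(\nabla u,\divo\frac{\nabla u}{|\nabla u|}\Big)=0 &&\text{in } \Tn\times(0,\infty),\\
\label{ic}
&u(\cdot,0)=u_0 &&\text{on }\Tn,
\end{align}
on the torus $\Tn=\R^n/\mathbb{Z}^n$, $n\ge1$. The function $F:\R^n\times\R\to\R$ is continuous and \emph{degenerate elliptic}:
\begin{equation}
\label{ell}
F(p,\xi)\le F(p,\xi')\qquad\text{whenever }\xi\ge\xi'.
\end{equation}
The choice $F(p,\xi)=-\xi$ gives the total variation flow. The choice $F(p,\xi)=-\sqrt{1+|p|^2}\,(\xi+c)$ describes a graph moving by a crystalline mean curvature with a cylindrical Wulff shape.

On a facet, that is, a region where $u(\cdot,t)$ is constant, the second argument of $F$ has to be replaced by a \emph{nonlocal curvature} $\Lambda$, which is determined by an obstacle problem on the whole facet. The usual theory of viscosity solutions therefore does not apply, and for general $F$ there is no gradient flow structure either. M.-H.~Giga, Y.~Giga and N.~Po\v{z}\'ar \cite{GGP} found a notion of viscosity solution that overcomes both obstacles. It is recalled in Definition~\ref{def:visc}.

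\parahead{Main result}
Our purpose is to give a short proof of the main theorem of \cite{GGP}.

\begin{theorem}[Main theorem]
\label{th:main}
Let $F$ be continuous and satisfy \eqref{ell}. For every $u_0\in C(\Tn)$ there is exactly one global viscosity solution $u\in C(\Tn\times[0,\infty))$ of \eqref{tvf}--\eqref{ic}. If $u_0$ is Lipschitz, then so is $u(\cdot,t)$ for every $t\geq 0$, and
\[
\norm{\nabla u(\cdot,t)}_\infty\le\norm{\nabla u_0}_\infty .
\]
\end{theorem}

Along the way we recover the comparison principle for semicontinuous sub- and supersolutions (Theorem~\ref{th:comparison}) and the stability under regularization (Theorem~\ref{th:stability}).

No result of \cite{GGP} is assumed. Besides basic facts such as Sard's theorem and the regularity of the distance function, we quote three classical results: regularity for a uniformly elliptic equation, the theorem on sums, and solvability of degenerate parabolic equations with a continuous operator. Each is stated where it is used, and each is also used in \cite{GGP}.

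\parahead{Viscosity solutions}
The comparison principle is proved in \cite{GGP} by doubling the variables with an additional shift parameter. If no maximum has a nonzero gradient, a constancy lemma shows that the solutions are flat at the contact point. Two ordered facets are then built, one for each solution. Their curvatures are compared by a monotonicity theorem, which depends on identifying $\Lambda$ through the subdifferential of the total variation and on a comparison theorem for its resolvent.

We make two changes here. First, we penalize by $(|x-y|/r)^{2j}$ and let the \emph{exponent} $j$ tend to infinity. This gives flatness at once, with no shift parameter or constancy lemma. Second, we observe that \emph{one} facet fits between the two solutions and can be used to test both. The same function $\Lambda$ then occurs in both viscosity inequalities, and the monotonicity theorem drops out, together with the theory behind it.

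For existence, \cite{GGP} regularizes the equation and perturbs a faceted test function by a resolvent. Three limits are taken in turn: in the regularization, by Mosco convergence; in the resolvent parameter, by the theory of maximal monotone operators; and in a scaling factor that controls the gradient, which requires localizing the maxima near the facet. The initial condition is verified with barriers made of truncated Wulff functions.

We use only the resolvent of the \emph{smooth} operator, and we take a single limit. One integration by parts, inequality \eqref{key}, shows directly that the curvatures of these resolvents converge weakly to $\Lambda$. We maximize also over translations of the test function, with a quadratic penalty. This makes the gradient at the maximum small, so that neither scaling nor localization is needed. The same resolvents serve as barriers at $t=0$.

\parahead{Literature overview}
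The viscosity theory of such equations began in one dimension with \cite{GG}. The closest work after \cite{GGP} is \cite{GGP2}, which treats smooth anisotropies and reorganizes the proof. It avoids the identification of $\Lambda$ by defining solutions through the subdifferential, but retains the shift parameter, the two ordered facets, the iterated limits and the Wulff barriers. The method was extended to level set crystalline flows in \cite{GP16,GP18,GP20}; see the survey \cite{GP22}. The approach by distance functions \cite{CMP,CMNP} concerns geometric flows whose velocity is affine in the curvature, and does not cover a general $F$.

Several ideas below are borrowed. From \cite{GGP} we take the definitions, the overall plan, the regularization, and the test functions made from the distance to a facet, with their positive and negative parts rescaled separately. Also from \cite{GGP} is the idea of perturbing a test function by a resolvent, in the spirit of \cite{Ev}, and translating it to a point of least curvature. The alternative between a nonzero gradient and flatness comes from \cite{GG} and goes back to \cite{CGG,Go}. Penalties that vanish to a fixed high order are familiar for singular equations \cite{CGG,IS}, and so is the interposition of a smooth set between two evolving sets \cite{Il}. Inequality \eqref{key} is modeled on the classical proof that Yosida approximations converge to the minimal section \cite{Br}.

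\parahead{Outline of the paper}
Section~\ref{sec:curv} defines the nonlocal curvature and approximates it by smooth resolvents. Section~\ref{sec:visc} recalls the notion of solution and gives a criterion for a facet to carry a test function. The comparison principle is proved in Section~\ref{sec:comp}. Stability and Theorem~\ref{th:main} are proved in Section~\ref{sec:exist}.

\section{Nonlocal curvature}
\label{sec:curv}

For $x,y\in\Tn$, we write $|x-y|$ for their distance on the torus. Functions on $\Tn$ are identified with periodic functions on $\R^n$. Integrals and norms are taken over $\Tn$ unless a domain is shown.

\subsection{Curvature of a facet}

\begin{definition}
A \emph{smooth pair} $(\Omega_-,\Omega_+)$ consists of two open subsets of $\Tn$ with $C^2$, possibly empty, boundaries such that $\cl\Omega_+\subset\Omega_-$ and $\Omega_-\setminus\cl\Omega_+\ne\emptyset$. Its \emph{facet} is $D=\cl\Omega_-\setminus\Omega_+$. A \emph{support function} of the pair is a Lipschitz function on $\Tn$ that is positive in $\Omega_+$, zero on $D$, and negative outside $\cl\Omega_-$.
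\end{definition}

\begin{definition}
A \emph{Cahn--Hoffman field} is a measurable vector field $z$ on $\interior D=\Omega_-\setminus\cl\Omega_+$ with $|z|\le1$, $\divo z\in L^2(D)$, and outer normal trace $\pm1$ on $\partial\Omega_\pm$, in the sense that
\begin{equation}
\label{green}
\int_D(\phi\divo z+z\cdot\nabla\phi)=\int_{\partial\Omega_+}\phi\,d\mathcal H^{n-1}-\int_{\partial\Omega_-}\phi\,d\mathcal H^{n-1}
\qquad\text{for all }\phi\in\Lip(\Tn).
\end{equation}
The \emph{nonlocal curvature} $\Lambda=\Lambda(\Omega_-,\Omega_+)$ is the function of least $L^2(D)$ norm among the divergences of Cahn--Hoffman fields.
\end{definition}

These divergences form a convex set, which is closed in $L^2(D)$ by weak-$*$ compactness of the fields. Hence $\Lambda$ is well defined once we exhibit one Cahn--Hoffman field.

Let $d_\pm$ be the signed distance to $\partial\Omega_\pm$, positive in $\Omega_\pm$. Fix $\rho>0$ so small that the two sets $\{|d_\pm|<2\rho\}$ are disjoint and $d_\pm$ is $C^2$ on the corresponding set \cite[Lemma~14.16]{GT}. Take $\chi\in C_c^\infty((-2\rho,2\rho))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\rho,\rho]$, and put
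\[
N=\chi(d_+)\nabla d_++\chi(d_-)\nabla d_- ,
\]
omitting a term if the corresponding boundary is empty. Then $N$ is $C^1$ on $\Tn$, $|N|\le 1$, and $N|_D$ is a Cahn--Hoffman field by the divergence theorem.

For constants $\alpha,\beta>0$ we call
\begin{equation}
\label{psi}
\psi=\begin{cases}
\phantom{-}\alpha\min\{\dist(\cdot,D),\rho\}&\text{in }\Omega_+,\\
-\beta\min\{\dist(\cdot,D),\rho\}&\text{elsewhere}
\end{cases}
\end{equation}
a \emph{distance support function}. In the open collar $\Gamma=\{0<\dist(\cdot,D)<\rho\}$ we have $\nabla\psi\neq0$ and $\nabla\psi/|\nabla\psi|=N$, while $\nabla\psi=0$ a.e.\ outside $\Gamma$. Set
\[
\cZ=\{z\in L^\infty(\Tn;\R^n):\ |z|\le1,\ \divo z\in L^2(\Tn),\ z=N\text{ a.e.\ in }\Gamma\}.
\]
Given $|z|\le1$, the last condition is equivalent to $z\cdot\nabla\psi=|\nabla\psi|$ a.e.\ in $\Tn$.

\begin{lemma}
\label{le:glue}
If $z$ minimizes $\norm{\divo z}_2$ over $\cZ$, then $\divo z=\Lambda$ a.e.\ in $D$.
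\end{lemma}

\begin{proof}
Let $\phi\in\Lip(\Tn)$ and $\theta=\max\{1-\dist(\cdot,D)/\rho,0\}$. In the identity
\[
\int\big(\theta\phi\divo(z-N)+(z-N)\cdot\nabla(\theta\phi)\big)=0
\]
the integrand vanishes a.e.\ outside $D$, and $\theta=1$ on $D$. Thus $z$ inherits \eqref{green} from $N$, and $z|_D$ is a Cahn--Hoffman field.

Let $z'$ be any other such field. Subtracting the identities \eqref{green} for $z'$ and $z$ gives $\divo(1_D(z'-z))=1_D\divo(z'-z)$ in the sense of distributions on $\Tn$. So $z+1_D(z'-z)\in\cZ$, and minimality gives $\norm{\divo z}_{L^2(D)}\le\norm{\divo z'}_{L^2(D)}$.
\end{proof}

\subsection{Resolvent equation}

For integers $m\ge1$ let
\[
W_m(p)=(|p|^2+m^{-2})^{1/2}+m^{-1}|p|^2,\qquad A_m=\nabla W_m,\qquad \Lambda_m[w]=\divo A_m(\nabla w).
\]
Then $\frac2m I\le\nabla A_m\le(m+\frac2m)I$, and
\begin{equation}
\label{Am}
|A_m(p)|\le1+\frac{2|p|}m,\qquad A_m(p)\cdot p\ge|p|-\frac1m .
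\end{equation}

The first classical result that we quote is the following: \emph{for $a>0$ and $\psi\in\Lip(\Tn)$, the uniformly elliptic equation}
\begin{equation}
\label{res}
w-a\Lambda_m[w]=\psi
\end{equation}
\emph{has a solution $w\in C^2(\Tn)$.} It is the minimizer of $\int\big(aW_m(\nabla w)+\frac12(w-\psi)^2\big)$ in $H^1(\Tn)$, which is bounded by truncation and regular by the De~Giorgi--Nash and Schauder theories \cite[Chapter~4]{LU}.

\begin{lemma}
\label{le:res}
Let $\psi\in\Lip(\Tn)$ and $L=\norm{\nabla\psi}_\infty$. The solution of \eqref{res} satisfies $|\nabla w|\le L$. Moreover, $\norm{w-\psi}_\infty\to0$ as $a\to0$, uniformly in $m$.
\end{lemma}

\begin{proof}
Let $e\in\R^n$. At a maximum point of $w(\cdot+e)-w$ the two gradients agree and the Hessians are ordered, so $\Lambda_m[w(\cdot+e)]\le\Lambda_m[w]$ there. By \eqref{res}, the maximum is at most $L|e|$.

Next, multiplying \eqref{res} by $w-\psi$ and integrating by parts gives
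\[
\norm{w-\psi}_2^2=a\int A_m(\nabla w)\cdot(\nabla\psi-\nabla w)\le 2aL(1+2L).
\]
The functions $w-\psi$ are all $2L$-Lipschitz, so their convergence in $L^2$ implies uniform convergence.
\end{proof}

\subsection{Approximation of the nonlocal curvature}

The next proposition contains all that we need to know about $\Lambda$. The index $m$ may be restricted to a subsequence.

\begin{proposition}
\label{pr:weak}
Let $\psi$ be a distance support function of a smooth pair with facet $D$. Let $w_m$ solve \eqref{res} with $a=a_m$, where $a_m\to0$ and $ma_m\to\infty$. Then $\Lambda_m[w_m]\rightharpoonup\Lambda$ weakly in $L^2(D)$.
\end{proposition}

\begin{proof}
Put $L=\norm{\nabla\psi}_\infty$, $z_m=A_m(\nabla w_m)$ and $h_m=\divo z_m=(w_m-\psi)/a_m$. For every $\zeta\in\cZ$,
\[
a_m\int h_m(h_m-\divo\zeta)=\int(w_m-\psi)\divo(z_m-\zeta)=\int(z_m-\zeta)\cdot(\nabla\psi-\nabla w_m).
\]
Here $\zeta\cdot\nabla\psi=|\nabla\psi|$, and $(z_m-\zeta)\cdot\nabla w_m\ge-1/m$ by \eqref{Am} and $|\zeta|\le 1$. Therefore
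\begin{equation}
\label{key}
a_m\int h_m(h_m-\divo\zeta)+\int\big(|\nabla\psi|-z_m\cdot\nabla\psi\big)\le\frac1m .
\end{equation}
Since $|z_m|\le1+2L/m$, the second integral is at least $-2L^2/m$. Dividing by $a_m$, we find $\norm{h_m}_2^2\le\norm{h_m}_2\norm{\divo\zeta}_2+o(1)$, and hence
\begin{equation}
\label{minimal}
\limsup_{m\to\infty}\norm{h_m}_2\le\norm{\divo\zeta}_2\qquad\text{for all }\zeta\in\cZ .
\end{equation}

As $N\in\cZ$, the sequence $h_m$ is bounded in $L^2$. Every subsequence thus has a further subsequence along which $z_m\rightharpoonup z$ weakly-$*$ in $L^\infty$ and $h_m\rightharpoonup\divo z$ weakly in $L^2$, with $|z|\le1$. In the limit, \eqref{key} becomes $\int(|\nabla\psi|-z\cdot\nabla\psi)\le0$. The integrand is nonnegative, so it vanishes a.e., and $z\in\cZ$. By \eqref{minimal} and weak lower semicontinuity of the norm, $z$ minimizes $\norm{\divo z}_2$ over $\cZ$. Lemma~\ref{le:glue} gives $\divo z=\Lambda$ in $D$, whichever subsequence was chosen.
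\end{proof}

\section{Viscosity solutions}
\label{sec:visc}

We recall the definitions of \cite[Section~3]{GGP}. Let $T>0$ and $Q=\Tn\times(0,T)$. For $p\ne0$ and a symmetric matrix $X$ put
\[
k(p,X)=\frac1{|p|}\trace\Big[X\Big(I-\frac{p\otimes p}{|p|^2}\Big)\Big].
\]

\begin{definition}
An \emph{admissible faceted test function} at $(\hat x,\hat t)\in Q$ has the form $\varphi(x,t)=f(x)+g(t)$, where $g$ is $C^1$ near $\hat t$ and $f$ is a support function of a smooth pair with $\hat x\in\interior D$. It is \emph{in general position of radius $\eta>0$} with respect to $u$ at $(\hat x,\hat t)$ if $\cl B_\eta(\hat x)\subset\interior D$ and
\begin{equation}
\label{gp}
u(x,t)-f(y)-g(t)\le u(\hat x,\hat t)-g(\hat t)\qquad\text{whenever }|x-y|\le\eta,\ |t-\hat t|\le\eta .
\end{equation}
\end{definition}

General position persists when $\eta$ is decreased.

\begin{definition}[Viscosity solutions]
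\label{def:visc}
An upper semicontinuous function $u:\cl Q\to\R$ is a \emph{subsolution} of \eqref{tvf} in $Q$ if it passes two tests at every $(\hat x,\hat t)\in Q$.
\begin{itemize}
\item[(i)] \emph{Faceted test.} For each admissible faceted test function $f+g$ in general position of radius $\eta$ with respect to $u$ at $(\hat x,\hat t)$, there is $\delta\in(0,\eta)$ with
\[
g'(\hat t)+F\Big(0,\essinf_{B_\delta(\hat x)}\Lambda\Big)\le0,
\]
where $\Lambda$ is the nonlocal curvature of the pair of $f$.
\item[(ii)] \emph{Conventional test.} Whenever $\varphi$ is $C^{2,1}_{x,t}$ near $(\hat x,\hat t)$, $\nabla\varphi(\hat x,\hat t)\ne0$, and $u-\varphi$ has a local maximum at $(\hat x,\hat t)$, we have
\[
\varphi_t+F\big(\nabla\varphi,k(\nabla\varphi,\nabla^2\varphi)\big)\le0\qquad\text{at }(\hat x,\hat t).
\]
\end{itemize}
A \emph{supersolution} $v$ is lower semicontinuous and satisfies the opposite inequalities. In (i), $-f-g$ is then in general position with respect to $-v$, and $\esssup$ replaces $\essinf$. In (ii), minima replace maxima. A \emph{solution} is both a subsolution and a supersolution, and a \emph{global} solution is a solution for every $T$.
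\end{definition}

It is shown in \cite{GGP} that $\Lambda$ is locally bounded in $\interior D$. We do not need this fact: the proofs below remain valid if $F(0,\pm\infty)$ is read as a monotone limit.

The definition is invariant under spatial translations and under adding constants to $u$. It also has a symmetry under change of sign. If $f$ is a support function of $(\Omega_-,\Omega_+)$, then $-f$ is a support function of the \emph{reversed pair} $(\Tn\setminus\cl\Omega_+,\Tn\setminus\cl\Omega_-)$. This pair has the same facet and, by \eqref{green}, the curvature $-\Lambda$. Hence $v$ is a supersolution exactly when $-v$ is a subsolution for the degenerate elliptic function $-F(-p,-\xi)$.

Whether a pair carries a test function in general position depends only on two inclusions.

\begin{lemma}
\label{le:sign}
Let $U:\Tn\to\R$ be upper semicontinuous and let $(\Omega_-,\Omega_+)$ be a smooth pair. The following are equivalent.
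\begin{itemize}
\item[(a)] There are a support function $f$ and $\eta>0$ such that $U(x)\le f(y)$ whenever $|x-y|\le\eta$.
\item[(b)] $\cl{\{U>0\}}\subset\Omega_+$ and $\{U\ge0\}\subset\Omega_-$.
\item[(c)] Statement (a) holds with a distance support function.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a). If $U(x)>0$, then $\cl B_\eta(x)\subset\Omega_+$. If $U(x)\ge0$, then $\cl B_\eta(x)\subset\cl\Omega_-$, so $x\in\interior\cl\Omega_-=\Omega_-$. This proves (b).

Assume (b). The two sets on the left of the inclusions are compact. So for small $\eta$, (b) also holds for the upper semicontinuous function $U^\eta(y)=\max_{\cl B_\eta(y)}U$. Let $\psi$ be as in \eqref{psi}. On the compact set $\cl{\{U^\eta>0\}}\subset\Omega_+$ we have $U^\eta\le\psi$ if $\alpha$ is large. On the compact set $\Tn\setminus\Omega_-$ the function $U^\eta$ is bounded above by a negative constant, so $U^\eta\le\psi$ there if $\beta$ is small. At all remaining points $U^\eta\le0\le\psi$. This proves (c), which trivially implies (a).
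\end{proof}

\section{Comparison principle}
\label{sec:comp}

\begin{theorem}[Comparison]
\label{th:comparison}
If $u$ is a bounded subsolution and $v$ is a bounded supersolution of \eqref{tvf} in $Q$, and $u(\cdot,0)\le v(\cdot,0)$, then $u\le v$ in $Q$.
\end{theorem}

The proof occupies this section. Suppose that $u>v$ at some $(x_0,t_0)\in Q$. Put $M=\sup u-\inf v>0$, and choose $\gamma>0$ so that
\[
\mu:=u(x_0,t_0)-v(x_0,t_0)-\frac{2\gamma}{T-t_0}>0 .
\]
By the initial ordering, semicontinuity and compactness, there is $0<r<\min\{\frac12,T\}$ such that
\begin{equation}
\label{initial}
u(x,t)-v(y,s)<\mu\qquad\text{whenever }|x-y|\le r\text{ and }t,s\in[0,r].
\end{equation}
For $j=1,2,\dots$ define on $(\Tn\times[0,T))^2$
\begin{align*}
\Phi_j(x,t,y,s)&=u(x,t)-v(y,s)-S(t,s)-M\Big(\frac{|x-y|}{r}\Big)^{2j},\\
S(t,s)&=M\Big(\frac{t-s}{r}\Big)^2+\frac\gamma{T-t}+\frac\gamma{T-s}.
\end{align*}
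Each $\Phi_j$ attains its maximum, which is at least $\Phi_j(x_0,t_0,x_0,t_0)=\mu$. At a maximum point we have $|x-y|<r$ and $|t-s|<r$ by the choice of $M$, and therefore $t,s>0$ by \eqref{initial}. We distinguish two cases.
\begin{itemize}
\item Case I: for every $j$, all maximum points of $\Phi_j$ have $x=y$.
\item Case II: some $\Phi_j$ has a maximum point with $x\ne y$.
\end{itemize}
In each case we shall contradict the inequality
\begin{equation}
\label{strict}
S_t+S_s=\frac\gamma{(T-t)^2}+\frac\gamma{(T-s)^2}>0 .
\end{equation}

\subsection{Case I}

On $\{x=y\}$ the function $\Phi_j$ does not depend on $j$. Hence a maximum point $(\hat x,\hat t,\hat x,\hat s)$ of $\Phi_1$ maximizes every $\Phi_j$. Letting $j\to\infty$, we obtain
\begin{equation}
\label{flat}
u(x,t)-v(y,s)-S(t,s)\le u(\hat x,\hat t)-v(\hat x,\hat s)-S(\hat t,\hat s)\qquad\text{whenever }|x-y|<r .
\end{equation}
Let $J\subset(0,T)$ be a compact interval with $\hat t$ and $\hat s$ in its interior, and put
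\begin{align*}
g_1(t)&=u(\hat x,\hat t)+S_t(\hat t,\hat s)(t-\hat t)+C(t-\hat t)^2,
& U(x)&=\max_{t\in J}\,[u(x,t)-g_1(t)],\\
g_2(s)&=v(\hat x,\hat s)-S_s(\hat t,\hat s)(s-\hat s)-C(s-\hat s)^2,
& V(y)&=\min_{s\in J}\,[v(y,s)-g_2(s)].
\end{align*}
Then $U$ is upper and $V$ is lower semicontinuous. For large $C$, \eqref{flat} and Taylor's formula for $S$ on $J\times J$ give
\[
U(x)\le V(y)\qquad\text{whenever }|x-y|<r .
\]
As $U(\hat x)\ge0\ge V(\hat x)$, it follows that
\[
U(\hat x)=V(\hat x)=0,\qquad \cl{\{U>0\}}\subset\{V>0\},\qquad\{U\ge0\}\subset\interior\{V\ge0\}.
\]

If a compact set $K$ lies in an open set $O\subset\Tn$, there is a smooth open set $\Omega$ with $K\subset\Omega\subset\cl\Omega\subset O$. Indeed, by Sard's theorem we can take a regular superlevel set of a smooth cutoff function. We use this twice, to choose first $\Omega_+$ and then $\Omega_-$ with
\begin{gather*}
\cl{\{U>0\}}\subset\Omega_+\subset\cl\Omega_+\subset\{V>0\},\\
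\{U\ge0\}\cup\cl\Omega_+\subset\Omega_-\subset\cl\Omega_-\subset\interior\{V\ge0\}.
\end{gather*}
Then $\hat x\in\Omega_-\setminus\cl\Omega_+$, and $(\Omega_-,\Omega_+)$ is a smooth pair.

The leftmost inclusions give condition (b) of Lemma~\ref{le:sign} for $U$ and this pair. The rightmost inclusions are condition (b) for $-V$ and the reversed pair. The lemma therefore provides two support functions $f_1,f_2$ of the \emph{same} pair $(\Omega_-,\Omega_+)$, and $\eta>0$, such that
\[
U(x)\le f_1(y)\quad\text{and}\quad V(x)\ge f_2(y)\qquad\text{whenever }|x-y|\le\eta .
\]
After decreasing $\eta$, the function $f_1+g_1$ is in general position with respect to $u$ at $(\hat x,\hat t)$, and $-f_2-g_2$ is in general position with respect to $-v$ at $(\hat x,\hat s)$.

The two faceted tests hold on two balls centered at $\hat x$. Let $\lambda$ be the mean of $\Lambda(\Omega_-,\Omega_+)$ over the smaller one. It lies between the essential infimum and the essential supremum over either ball, so the tests and \eqref{ell} give
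\[
S_t(\hat t,\hat s)+F(0,\lambda)\le0\le-S_s(\hat t,\hat s)+F(0,\lambda).
\]
This contradicts \eqref{strict}.

\subsection{Case II}

This is the standard case. We quote the theorem on sums \cite[Theorem~3.2]{CIL}: \emph{if $u$ and $-v$ are upper semicontinuous on open subsets of $\R^d$, $\Psi$ is $C^2$, and $u(\xi)-v(\xi')-\Psi(\xi,\xi')$ has a local maximum at $(\hat\xi,\hat\xi')$, then there are symmetric matrices $\mathcal X,\mathcal Y$ with}
\[
(\nabla_\xi\Psi,\mathcal X)\in\cl J^{2,+}u(\hat\xi),\qquad
(-\nabla_{\xi'}\Psi,\mathcal Y)\in\cl J^{2,-}v(\hat\xi'),\qquad
\begin{pmatrix}\mathcal X&0\\0&-\mathcal Y\end{pmatrix}\le H+H^2 .
\]
Here $H=\nabla^2\Psi$, and all derivatives are taken at $(\hat\xi,\hat\xi')$. The elements of $\cl J^{2,+}u(\hat\xi)$ are limits of gradients and Hessians of $C^2$ functions touching $u$ from above at points tending to $\hat\xi$, and $\cl J^{2,-}v=-\cl J^{2,+}(-v)$.

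Let $(\hat x,\hat t,\hat y,\hat s)$ maximize $\Phi_j$, with $\hat x\ne\hat y$. We apply the theorem with $\xi=(x,t)$, $\xi'=(y,s)$ and $\Psi=S+M(|x-y|/r)^{2j}$. Since $0<|\hat x-\hat y|<\frac12$, the function $\Psi$ is smooth near this point, and $p:=\nabla_x\Psi=-\nabla_y\Psi\ne0$ there. The matrix $H$ annihilates all vectors $(e,0,e,0)$ with $e\in\R^n$. So the spatial blocks $X,Y$ of $\mathcal X,\mathcal Y$ satisfy $X\le Y$, and $k(p,X)\le k(p,Y)$.

Because $p\ne0$, the conventional tests pass to the limit by continuity and give
\[
S_t(\hat t,\hat s)+F(p,k(p,X))\le0\le-S_s(\hat t,\hat s)+F(p,k(p,Y)).
\]
Together with \eqref{ell}, this contradicts \eqref{strict}. Theorem~\ref{th:comparison} is proved.\qed

\section{Existence of solutions by stability}
\label{sec:exist}

The solution will be the limit of solutions of the regularized equations
\begin{equation}
\label{reg}
u_t+F(\nabla u,\Lambda_m[u])=0\qquad\text{in }\Tn\times(0,\infty).
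\end{equation}
These have the form $u_t+G(\nabla u,\nabla^2u)=0$, where $G(p,X)=F(p,\trace(\nabla A_m(p)X))$ is continuous everywhere and nonincreasing in $X$.

The last classical result that we quote is the following: \emph{for every such $G$ and every $u_0\in C(\Tn)$ there is a viscosity solution in $C(\Tn\times[0,\infty))$, in the usual sense, with initial value $u_0$, and continuous sub- and supersolutions that are ordered at $t=0$ remain ordered.} This is Perron's method and the parabolic comparison principle \cite[Sections~4 and~8]{CIL}, in the case without a lateral boundary.

\subsection{Stability}

For functions $u_m$ on $\Tn\times[0,\infty)$, the half-relaxed limits are
\[
\ou(x,t)=\limsup_{\substack{m\to\infty\\(y,s)\to(x,t)}}u_m(y,s),\qquad
\uu(x,t)=\liminf_{\substack{m\to\infty\\(y,s)\to(x,t)}}u_m(y,s).
\]
They are upper and lower semicontinuous, respectively.

\begin{theorem}[Stability]
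\label{th:stability}
If each $u_m$ is a subsolution of \eqref{reg} and $\ou$ is finite, then $\ou$ is a subsolution of \eqref{tvf}. If each $u_m$ is a supersolution of \eqref{reg} and $\uu$ is finite, then $\uu$ is a supersolution of \eqref{tvf}.
\end{theorem}

The idea for the faceted test is that the resolvent $w=\psi+a\Lambda_m[w]$ has height proportional to its curvature on the facet. Suppose that $u_m-g$ lies below all small translates of $\psi$, up to an error much smaller than $a$. If we move a low point of $w$ over the contact point, then $w$ can touch $u_m-g$ only where its curvature is almost as low, or lower.

\begin{proof}
Since $\Lambda_m$ is odd, the symmetry noted after Definition~\ref{def:visc} allows us to consider only subsolutions.

\medskip\noindent
\textbf{(i) Faceted test.}
Let $f+g$ be in general position of radius $\eta$ with respect to $\ou$ at $(\hat x,\hat t)$. We may assume that $g(\hat t)=\ou(\hat x,\hat t)$, that $\eta<\hat t$, and that $g$ is $C^1$ on $[\hat t-\eta,\hat t+\eta]$. By \eqref{gp}, the function $U(x)=\max_{|t-\hat t|\le\eta}[\ou(x,t)-g(t)]$ satisfies condition (a) of Lemma~\ref{le:sign}. After decreasing $\eta$, we therefore have a distance support function $\psi$ of the same pair such that $\ou(x,t)-g(t)\le\psi(x-e)$ on the compact set
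\[
K=\{(x,e,t)\in\Tn\times\R^n\times\R:\ |e|\le\eta,\ |t-\hat t|\le\eta\}.
\]
We verify the test with $\delta=\eta/2$.

Pass to a subsequence for which there are points $(x_m,t_m)\to(\hat x,\hat t)$ with $u_m(x_m,t_m)\to\ou(\hat x,\hat t)$. By the definition of $\ou$ and the compactness of $K$, there are numbers $\kappa_m\to0$, which we take to be at least $1/m$, such that
\begin{equation}
\label{errors}
u_m(x,t)-g(t)\le\psi(x-e)+\kappa_m\ \text{ on }K,\qquad u_m(x_m,t_m)-g(t_m)\ge-\kappa_m .
\end{equation}
Put $a_m=\sqrt{\kappa_m}$, so that $a_m\to0$ and $ma_m\to\infty$. Let $w_m$ solve \eqref{res} with $a=a_m$, and write
\[
h_m=\Lambda_m[w_m],\qquad w_m=\psi+a_mh_m .
\]
Let $y_m$ minimize $h_m$ over $\cl B_\delta(\hat x)$. Then $\psi(y_m)=0$. Write $y_m=x_m-e_m$ with $e_m\in\R^n$ and $|e_m|\le\delta+o(1)$. For large $m$ we have $(x_m,e_m,t_m)\in K$.

Let $(x_m',e_m',t_m')$ be a maximum point over $K$ of
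\[
u_m(x,t)-g(t)-w_m(x-e)-|e-e_m|^2-|t-t_m|^2,
\]
and put $y_m'=x_m'-e_m'$. Comparing the maximum with the value at $(x_m,e_m,t_m)$ and using \eqref{errors}, we get
\begin{equation}
\label{contact}
|e_m'-e_m|^2+|t_m'-t_m|^2+a_mh_m(y_m')\le a_mh_m(y_m)+2a_m^2 .
\end{equation}
By Lemma~\ref{le:res}, $a_mh_m\to0$ uniformly. Hence $e_m'-e_m\to0$ and $t_m'-t_m\to0$, and the maximum point is interior to $K$ for large $m$. Differentiating in $e$ gives
\[
p_m:=\nabla w_m(y_m')=2(e_m'-e_m)\to0 .
\]
Fixing $e=e_m'$ and using that $u_m$ is a subsolution of \eqref{reg} gives
\begin{equation}
\label{visc-m}
g'(t_m')+2(t_m'-t_m)+F(p_m,h_m(y_m'))\le0 .
\end{equation}

Now let $\lambda>\essinf_{B_\delta(\hat x)}\Lambda$. The set $E=\{x\in B_\delta(\hat x):\Lambda(x)<\lambda\}$ has positive measure. By \eqref{contact}, the choice of $y_m$ and Proposition~\ref{pr:weak},
\[
h_m(y_m')\le h_m(y_m)+2a_m\le\frac1{|E|}\int_Eh_m+2a_m\longrightarrow\frac1{|E|}\int_E\Lambda<\lambda .
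\]
For large $m$ we may thus replace $h_m(y_m')$ by $\lambda$ in \eqref{visc-m}, by \eqref{ell}. In the limit we obtain $g'(\hat t)+F(0,\lambda)\le0$. Letting $\lambda$ decrease to $\essinf_{B_\delta(\hat x)}\Lambda$ completes the faceted test.

\medskip\noindent
\textbf{(ii) Conventional test.}
Let $\ou-\varphi$ have a local maximum at $(\hat x,\hat t)$, with $\nabla\varphi(\hat x,\hat t)\ne0$. Adding $|x-\hat x|^4+|t-\hat t|^2$ to $\varphi$ makes the maximum strict. Along a subsequence, $u_m-\varphi$ then has local maxima at points converging to $(\hat x,\hat t)$, and $\varphi_t+F(\nabla\varphi,\Lambda_m[\varphi])\le0$ at these points. Since $\trace(\nabla A_m(p)X)\to k(p,X)$ locally uniformly on $\{p\ne0\}$, the required inequality follows in the limit.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $u_m$ be the solution of \eqref{reg} with initial value $u_0$.

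\emph{Step 1: barriers.}
Given $\sigma>0$, choose $\psi\in\Lip(\Tn)$ with $\norm{\psi-u_0}_\infty\le\sigma$. By Lemma~\ref{le:res} there is $a>0$ such that the solutions $w_m$ of \eqref{res} satisfy, for all $m$,
\[
|w_m-\psi|\le\sigma,\qquad|\nabla w_m|\le\norm{\nabla\psi}_\infty,\qquad|\Lambda_m[w_m]|=\frac{|w_m-\psi|}a\le\frac\sigma a .
\]
Hence $|F(\nabla w_m,\Lambda_m[w_m])|\le C_\sigma$ with $C_\sigma$ independent of $m$. The functions $w_m+2\sigma+C_\sigma t$ and $w_m-2\sigma-C_\sigma t$ are a classical supersolution and a classical subsolution of \eqref{reg}, and they enclose $u_0$ at $t=0$. They therefore enclose $u_m$, and
\[
|u_m(x,t)-u_0(x)|\le4\sigma+C_\sigma t\qquad\text{for all }m,\ x,\ t .
\]

\emph{Step 2: existence and uniqueness.}
By Step 1, $\ou$ and $\uu$ are bounded on each $\Tn\times[0,T]$. Since $\sigma$ is arbitrary, both equal $u_0$ at $t=0$. Theorems~\ref{th:stability} and~\ref{th:comparison} give $\ou\le\uu$, and the opposite inequality holds by definition. Thus $u=\ou=\uu$ is a continuous global solution of \eqref{tvf}--\eqref{ic}, and $u_m\to u$ locally uniformly. It is the only solution by Theorem~\ref{th:comparison}.

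\emph{Step 3: the Lipschitz bound.}
Let $u_0$ be Lipschitz and $L=\norm{\nabla u_0}_\infty$. For every $e\in\R^n$, the function $u(x+e,t)+L|e|$ is a solution that lies above $u$ at $t=0$. By Theorem~\ref{th:comparison} it lies above $u$ at all times. Hence $\norm{\nabla u(\cdot,t)}_\infty\le L$ for all $t\ge0$.
\end{proof}

\end{document}
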